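\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal Harer--Zagier recursion for the elliptic GinOE]{The optimal Harer--Zagier type recursion for the elliptic GinOE and its solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun showed that the moments of the real eigenvalues of an elliptic real Ginibre matrix of even size $N$ and parameter $\tau\in[0,1]$ obey an $11$-term recurrence. We obtain an explicit $6$-term recurrence, valid for all $N$, all $\tau\in(-1,1]$ and moments of any complex order. Six terms is optimal: for $\tau\ne0,1$, the least degree of the coefficients of a $5$-term recurrence is $N/2+O(1)$. The order of the differential equation for the moment generating function is likewise lowered from seven to the optimal value five. Finally, we solve the recurrence by an algebraic generating function that encodes all even moments in all dimensions.
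\end{abstract}

\maketitle

\section{Introduction and main results}

The spectral moments of Gaussian random matrices satisfy linear recurrences whose length does not grow with the dimension $N$. The first example was found by Harer and Zagier \cite{HZ86} in their work on the moduli space of curves. For the Gaussian Unitary Ensemble, the moments $M_{2p}^{\rm GUE}=\E\Tr X^{2p}$ obey
\[
(p+1)M_{2p}^{\rm GUE}=(4p-2)N\,M_{2p-2}^{\rm GUE}+(p-1)(2p-1)(2p-3)M_{2p-4}^{\rm GUE},
\]
and they admit an elementary generating function. For the Gaussian Orthogonal Ensemble (GOE), Goulden and Jackson \cite{GJ97} evaluated the moments as finite sums, and Ledoux \cite[Theorem 2]{Le09} found a $5$-term recurrence.

This paper concerns the elliptic GinOE. It is the $N\times N$ real centred Gaussian matrix $X=X_N$ with
\begin{equation}\label{cov}
\E[X_{ij}X_{kl}]=\delta_{ik}\delta_{jl}+\tau\,\delta_{il}\delta_{jk},\qquad \tau\in(-1,1].
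\end{equation}
For $|\tau|<1$ its density is proportional to $\exp\big(-\Tr(X^TX-\tau X^2)/(2(1-\tau^2))\big)$. The value $\tau=0$ gives the real Ginibre ensemble (GinOE), and $\tau=1$ gives the GOE. Let $\lambda_1,\dots,\lambda_{\mathcal N}$ be the real eigenvalues of $X$, whose number $\mathcal N$ is random, and put
\[
M_{2p}:=\E\Big[\sum_{j=1}^{\mathcal N}|\lambda_j|^{2p}\Big]\quad(\re p>-\tfrac12),\qquad M(t):=\E\Big[\sum_{j=1}^{\mathcal N}e^{t\lambda_j}\Big].
\]

Byun \cite{By24} proved that, for even $N$ and $\tau\in[0,1]$, the function $M(t)$ satisfies a linear differential equation of order seven. He deduced an $11$-term recurrence for $M_{2p}$, for integers $p\ge10$. It reduces to Ledoux's recurrence at $\tau=1$ and to a $3$-term recurrence at $\tau=0$. For $\tau=0$, Byun and Forrester \cite{BF24} then treated all $N$ and complex $p$, lowered the order of the differential equation to four, and gave a ${}_3F_2$ formula for the moments. The complex and symplectic ensembles are studied in \cite{ABO26}. For $0<\tau<1$ we know of no shorter recurrence than that of \cite{By24}. Here we find the shortest one.

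\medskip

Throughout the paper,
\begin{equation}\label{param}
s:=1+\tau,\qquad \sigma:=1-\tau,\qquad \nu:=Ns-1,\qquad \omega:=(2+\tau)(1+2\tau)=9\tau+2\sigma^2 .
\end{equation}
As in \cite{HZ86}, we divide by the moments of a Gaussian variable:
\[
m_p:=\frac{\sqrt\pi\,M_{2p}}{(2s)^p\,\Gamma(p+\frac12)} .
\]
Thus $M_{2p}=(2p-1)!!\,s^p\,m_p$ for integers $p\ge0$. We shall see that $m_p$ extends to an entire function of $p$. Set
\begin{equation}\label{h def}
h_p:=(2p-1)\,m_p-\big((2p-1)\sigma+\nu\big)\,m_{p-1}-2\tau(p-1)\,m_{p-2}.
\end{equation}
With $\rho(p):=\omega(2p-1)+6\sigma\nu$, define
\begin{equation}\label{b def}
\begin{split}
b_0(p)&:=4\sigma(2p+1)\,\rho(p-1),\\
b_1(p)&:=\big(8\tau p-2\sigma^2(2p-3)-4\sigma\nu\big)\rho(p)+8\sigma\nu(6\tau-\sigma^2),\\
b_2(p)&:=-\tau\big(\sigma(6p-11)+4\nu\big)\rho(p)-4\sigma\tau(\omega+2\sigma\nu),\\
b_3(p)&:=-2\tau^2(p-3)\,\rho(p).
\end{split}
\end{equation}

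\begin{thm}[\textbf{Six-term recursion}]\label{Thm_rec}
For every $N\ge1$, $\tau\in(-1,1]$ and $p\in\C$, the six moments $m_p,\dots,m_{p-5}$ satisfy
\begin{equation}\label{rec}
b_0(p)\,h_p+b_1(p)\,h_{p-1}+b_2(p)\,h_{p-2}+b_3(p)\,h_{p-3}=0 .
\end{equation}
\end{thm}

Multiplication by $(2p-3)!!\,s^p$ turns \eqref{rec} into a relation among $M_{2p},\dots,M_{2p-10}$ whose coefficients are polynomials in $p$, $N$ and $\tau$. For integers $p\ge3$, moments of negative order have coefficient zero, and $b_0(p)>0$ if $\tau\in[0,1)$. In that range of $\tau$, the values $M_0,M_2,M_4$ therefore determine all even moments. The cases $\tau=0,1$ are written out in Example~\ref{Ex}.

To discuss optimality, we call an identity
\begin{equation}\label{type}
\sum_{l=0}^r a_l(p)\,m_{p-l}=0\qquad\text{for all large integers }p
\end{equation}
a \emph{recurrence of type $(r,d)$} if $a_0,\dots,a_r$ are complex polynomials of degree at most $d$, not all zero. They may depend on $N$ and $\tau$ in any way. Some control of the degree is needed for the question to be meaningful: for each $N\ge2$ there is a $3$-term recurrence of degree at most $N-1$ (Remark~\ref{Rem_three}).

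\begin{thm}[\textbf{Optimality}]\label{Thm_opt}
Let $\tau\in(-1,1]$.
\begin{itemize}
\item[\textup{(i)}] Let $\tau\notin\{-\frac12,0,1\}$ and $N\ge2(r+d)$. A recurrence of type $(r,d)$ exists if and only if
\[
r\ge5\ \text{ and }\ d\ge3,\qquad\text{or}\qquad r\ge6\ \text{ and }\ d\ge2 .
\]
\item[\textup{(ii)}] Let $\tau=-\frac12$, $0$ or $1$, and $N\ge2(r+d)$. A recurrence of type $(r,d)$ exists if and only if $d\ge2$ and, respectively, $r\ge5$, $r\ge2$ or $r\ge4$.
\item[\textup{(iii)}] Let $\tau\notin\{0,1\}$ and $N\ge2$. The least $d$ for which a recurrence of type $(4,d)$ exists satisfies
\[
\lfloor N/2\rfloor-3\le d\le\lfloor N/2\rfloor .
\]
\end{itemize}
\end{thm}

Passing from $M_{2p}$ to $m_p$ raises the degree of a recurrence by at most $r$. Hence, in either normalisation and for each $\tau\neq0,1$, no recurrence with five terms and bounded degree holds for infinitely many $N$.

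There is a parallel statement for the moment generating function. Since $M(t)$ is even, we may write $M(t)=\mathcal M(\xi)$ with $\xi=st^2/2$. Let $D=d/d\xi$.

\begin{thm}[\textbf{Fifth-order equation for the MGF}]\label{Thm_ODE}
For every $N\ge1$ and $\tau\in(-1,1]$,
\begin{equation}\label{ODE}
\Big[(\tau\omega\xi-\sigma\eta)\big(\xi\,\mathsf A(D)+\mathsf B(D)\big)-2\sigma\,\mathsf C(D)\Big]\Big[(2\xi D+1)(D-\sigma)-\nu-2\tau\xi\Big]\mathcal M=0,
\end{equation}
where $\eta:=\omega+2\sigma\nu$, and $\mathsf A,\mathsf B,\mathsf C$ are the polynomials of degree at most three given in \eqref{ABC}. If $\tau\notin\{0,1\}$, then every non-trivial equation $\sum_{k=0}^4A_k(t)M^{(k)}(t)=0$ with polynomial coefficients has $\max_k\deg A_k>N/2-5$.
\end{thm}

Our last result supplies the initial values of \eqref{rec}, and indeed its full solution.

\begin{thm}[\textbf{Harer--Zagier type formula}]\label{Thm_GF}
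Let $\tau\in(-1,1]$. For $\zeta$ and $y$ near $0$,
\begin{equation}\label{GF}
\sum_{N=1}^\infty\sum_{p=0}^\infty\frac{M_{2p}}{(2s)^p\,p!}\,y^p\zeta^N
=\frac{\zeta}{1-y-\zeta^2(1+\tau y)}\Bigg(\sqrt{1-y}+\frac{\zeta}{1-\zeta}\sqrt{\frac{s\,\big(2-y-\zeta(2+\tau y)\big)}{1-\tau\zeta}}\,\Bigg).
\end{equation}
\end{thm}

\begin{rem}[\textbf{Expected number of real eigenvalues}]
At $y=0$, formula \eqref{GF} reads
\[
\sum_{N\ge1}\E[\mathcal N]\,\zeta^N=\frac{\zeta}{1-\zeta^2}\Bigg(1+\zeta\sqrt{\frac{2(1+\tau)}{(1-\zeta)(1-\tau\zeta)}}\,\Bigg).
\]
For $\tau=1$ this is $\zeta/(1-\zeta)^2$, as it must be. For $\tau=0$ it is the generating function of Edelman, Kostlan and Shub \cite{EKS94}. The idea of summing over $N$ comes from their paper, and was applied to the GinOE moments in \cite{BF24}.
\end{rem}

\begin{rem}[\textbf{All uniform recurrences follow from \eqref{rec}}]
Fix $\tau\notin\{0,1\}$. Consider a recurrence whose coefficients are rational in $(p,N)$ and which holds for infinitely many $N$, such as that of \cite{By24}. Divide it on the right by the operator in \eqref{rec}, over the field $\C(p,N)$. The remainder has at most five terms and, after clearing denominators, bounded degree. By Theorem~\ref{Thm_opt} it vanishes for infinitely many $N$, hence identically. So the given recurrence is a left multiple of \eqref{rec}.
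\end{rem}

The main new ingredient is Proposition~\ref{Prop_res}, which expresses $h_p$ as the residue of $z^{-p-1}$ times a product of powers of linear functions. For $\tau=1$, the combination \eqref{h def} is the one that Ledoux related to GUE moments \cite[Theorem 3]{Le09}, and our integrations by parts are in the spirit of \cite{Le09,By24}. The lower bounds use a count of zeros of the kind familiar from Shidlovskii's lemma \cite{Sh89}. For the general phenomenon of trading order against degree, see \cite{CJKS13}.

\subsection*{Plan of the paper}
Section~\ref{Sec_poly} collects the algebraic identities behind the coefficients. Section~\ref{Sec_main} states two key propositions and proves the four theorems. The propositions are derived in Section~\ref{Sec_der}. Appendix~\ref{App} establishes the formula for the $1$-point function for all $N$ and $\tau$.

\section{Polynomial coefficients}\label{Sec_poly}

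\subsection{The polynomials $b_j$}
Let $\theta=z\,d/dz$, and let $\C[z][\theta]$ be the ring of operators generated by $\theta$ and multiplication by $z$. Products denote compositions, so $\theta z=z(\theta+1)$. Both the degree in $z$ and the degree in $\theta$ are additive under products. The \emph{leading coefficient} of an operator is the polynomial in $z$ that multiplies the highest power of $\theta$. The ring acts on functions of $p$ by
\[
\big(a(\theta)z^lf\big)_p=a(p)f_{p-l},
\]
which agrees with its action on the coefficients of a power series. In this notation $h=Lm$, where
\begin{equation}\label{L}
\begin{split}
L&:=(2\theta-1)-\big((2\theta-1)\sigma+\nu\big)z-2\tau(\theta-1)z^2\\
&\phantom{:}=2(1-z)(1+\tau z)\,\theta-\big(1+(\sigma+\nu)z+2\tau z^2\big).
\end{split}
\end{equation}

We shall use $\ell:=2\sigma+3\tau z$ and the polynomials
\begin{align*}
\Delta&:=(2-z)(2+\tau z)(\sigma+\tau z)=4\sigma+(4\tau-2\sigma^2)z-3\sigma\tau z^2-\tau^2z^3,\\
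\Theta&:=(4+\tau z^2)\,\ell-4\nu z(\sigma+\tau z)=8\sigma+(12\tau-4\sigma\nu)z+2\tau(\sigma-2\nu)z^2+3\tau^2z^3,\\
\Xi&:=2\nu(\sigma+\tau z)(6-\sigma z)-\omega(4+\tau z^2)=12\sigma\nu-4\omega+2\nu(6\tau-\sigma^2)z-\tau\eta z^2 .
\end{align*}
Since $3\sigma(2-z)(2+\tau z)+2\omega z=(6-\sigma z)\,\ell$, they satisfy
\begin{equation}\label{id1}
6\sigma\nu\,\Delta-\omega\,\Theta=\ell\,\Xi .
\end{equation}
Put $P:=(2\theta-3)\Delta+\Theta$. Explicitly,
\[
P=4\sigma(2\theta-1)+\big(8\tau\theta-2\sigma^2(2\theta-3)-4\sigma\nu\big)z-\tau\big(\sigma(6\theta-11)+4\nu\big)z^2-2\tau^2(\theta-3)z^3 .
\]
Comparison with \eqref{b def} gives
\begin{equation}\label{b op}
\rho(\theta)P+4\sigma\,\Xi=\sum_{j=0}^3b_j(\theta)z^j .
\end{equation}
For $j=0$ this uses $(2p-1)\rho(p)+12\sigma\nu-4\omega=(2p+1)\rho(p-1)$.

\begin{ex}\label{Ex}
Write
\[
W_p:=(2p-3)!!\,s^p\,h_p=M_{2p}-s\big((2p-1)\sigma+\nu\big)M_{2p-2}-\tau s^2(2p-2)(2p-3)M_{2p-4}.
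\]
\begin{itemize}
\item The GinOE case ($\tau=0$). After removing the factor $\rho(p-1)$, relation \eqref{rec} becomes $2(2p+1)h_p=(2p+2N-3)h_{p-1}$, which has type $(2,2)$. Equivalently,
\[
2(2p+1)W_p=(2p-3)(2p+2N-3)W_{p-1}.
\]
This is the $3$-term recurrence of \cite{By24,BF24}.
\item The GOE case ($\tau=1$). After removing the factor $\rho(p)$ and shifting $p$, we get $4(p+1)h_p=2\nu h_{p-1}+(p-2)h_{p-2}$, which has type $(4,2)$. Equivalently,
\[
(p+1)W_p=(2N-1)(2p-3)W_{p-1}+(p-2)(2p-3)(2p-5)W_{p-2}.
\]
This is Ledoux's $5$-term recurrence.
\end{itemize}
\end{ex}

\subsection{The polynomials $\mathsf A,\mathsf B,\mathsf C$}
The polynomials in Theorem~\ref{Thm_ODE} are
\begin{equation}\label{ABC}
\begin{split}
\mathsf A(D)&:=2(2D-1)(2D+\tau)(\sigma D+\tau),\\
\mathsf B(D)&:=20\sigma D^2+(24\tau-6\sigma^2-4\sigma\nu)D-\tau(7\sigma+4\nu),\\
\mathsf C(D)&:=4\sigma\eta D^2+2\big(5\tau\omega-(\tau+\sigma^2)\eta\big)D-\tau\big(3\sigma\omega+2\nu(\omega-3\tau)\big).
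\end{split}
\end{equation}
Let $\Delta_j$ and $\Theta_j$ be the coefficients of $z^j$ in $\Delta$ and $\Theta$. Then
\begin{equation}\label{AB coeff}
\mathsf A(D)=2\sum_{j=0}^3\Delta_jD^{3-j},\qquad \mathsf B(D)=\sum_{j=0}^2(3\Delta_j+\Theta_j)D^{2-j},\qquad 3\Delta_3+\Theta_3=0 .
\end{equation}
Comparing the coefficients of $D^0,\dots,D^3$, and using $\omega=9\tau+2\sigma^2$ for the constant term, we also find
\begin{equation}\label{id2}
\sigma\eta\,\mathsf A(D)+\tau\omega\,\mathsf B(D)=(2\sigma D+3\tau)\,\mathsf C(D).
\end{equation}

\section{Proof of main results}\label{Sec_main}

Define the scaled Hermite polynomials by $\sum_kC_k(x)\zeta^k/k!=e^{x\zeta-\tau\zeta^2/2}$, and let
\[
\varphi_k(x):=e^{-x^2/(2s)}C_k(x),\qquad K_m(x,u):=\sum_{k=0}^m\frac{\varphi_k(x)\varphi_k(u)}{k!}.
\]
The relations $C_k'=kC_{k-1}$ and $xC_k=C_{k+1}+k\tau C_{k-1}$ give
\begin{equation}\label{ladder}
\varphi_k'=k\varphi_{k-1}-\frac xs\varphi_k,\qquad \tau\varphi_k'=\frac xs\varphi_k-\varphi_{k+1},\qquad s\varphi_k'=k\varphi_{k-1}-\varphi_{k+1}.
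\end{equation}
Integrating the generating function of the $C_k$ shows that, for $y<1$,
\begin{equation}\label{phi int}
\int_\R e^{yx^2/(2s)}\varphi_{2j}(x)\,dx=\sqrt{2\pi s}\,(2j-1)!!\,\frac{(1+\tau y)^j}{(1-y)^{j+1/2}} .
\end{equation}

Let $R_N$ be the $1$-point function of the real eigenvalues, so that $\E\sum_jf(\lambda_j)=\int fR_N\,dx$. Put
\[
\kappa_N:=\frac1{2^{N/2}\,\Gamma(N/2)\sqrt s},\qquad c_N:=\frac1{\sqrt{2\pi}\,s\,(N-2)!}.
\]

\begin{lem}[\textbf{The $1$-point function}]\label{Lem_R}
Let $\tau\in(-1,1]$. Then $R_1=\kappa_1\varphi_0$, and for $N\ge2$,
\begin{equation}\label{R}
R_N(x)=\frac{K_{N-2}(x,x)}{\sqrt{2\pi}}+c_N\,\varphi_{N-1}(x)\,\Psi(x),
\end{equation}
where
\begin{equation}\label{Psi}
\Psi(x):=\frac{\kappa_N}{c_N}-\int_x^\infty\varphi_{N-2}(u)\,du=\frac12\int_\R\sgn(x-u)\,\varphi_{N-2}(u)\,du+\frac{\kappa_N}{c_N}\,\mathbf 1_{\{N\textup{ odd}\}} .
\end{equation}
\end{lem}

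For even $N$ and $\tau\ge0$ this is due to Forrester and Nagao \cite{FN08}. Pfaffian methods for odd $N$ are developed in \cite{SW08,FM09}. Appendix~\ref{App} gives a short proof that covers all cases at once.

By the lemma, $R_N$ is an even Schwartz function. Hence $M_{2p}$ continues meromorphically, with at most simple poles at $p=-\frac12,-\frac32,\dots$, and $m_p$ is entire.

For a function $F$ meromorphic near $z=2$, write
\[
\langle F\rangle_p:=-\Res_{z=2}\,z^{-p-1}F(z)\,dz .
\]
Fractional powers are taken on the principal branch near $z=2$. If $F$ has a pole of order $k\ge1$ at $2$, then $\langle F\rangle_p$ is $2^{-p}$ times a polynomial in $p$ of degree exactly $k-1$. Moreover $\langle zF\rangle_p=\langle F\rangle_{p-1}$ and $\langle\theta F\rangle_p=p\langle F\rangle_p$, so that
\begin{equation}\label{intertwine}
T\langle F\rangle=\langle TF\rangle\qquad\text{for all }T\in\C[z][\theta].
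\end{equation}

\begin{prop}[\textbf{Residue formula}]\label{Prop_res}
For all $N\ge1$, $\tau\in(-1,1]$ and $p\in\C$, we have $h_p=\langle H\rangle_p$, where
\[
H:=\ell\,G,\qquad G(z):=-\frac{(2+\tau z)^N}{2\,(2-z)^{N-1}\,z^{1/2}\,(\sigma+\tau z)^{3/2}} .
\]
\end{prop}

\begin{rem}\label{Rem_three}
In particular, for $N\ge2$ we have $h_p=2^{-p}\pi_N(p)$ with a polynomial $\pi_N$ of degree at most $N-2$. So either $h=0$, or $2\pi_N(p-1)h_p=\pi_N(p)h_{p-1}$ is a non-trivial relation. In both cases we obtain a recurrence of type $(2,N-1)$.
\end{rem}

\begin{prop}[\textbf{Leading coefficient of a recurrence}]\label{Prop_rigid}
Let $T=\sum_{l=0}^ra_l(\theta)z^l$ be non-zero, of degree exactly $d$ in $\theta$. Suppose that \eqref{type} holds and that $N\ge2(r+d)$. Then $d\ge2$, and the number of non-zero roots of the leading coefficient of $T$, counted with multiplicity, is at least
\[
2\ \text{ if }\tau=0,\qquad 4\ \text{ if }\tau=1,\qquad 5\ \text{ if }\tau\notin\{0,1\}.
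\]
It is at least $6$ if $d=2$ and $\tau\notin\{-\frac12,0,1\}$.
\end{prop}

Both propositions are proved in Section~\ref{Sec_der}.

\begin{proof}[Proof of Theorem~\ref{Thm_rec}]
We have $\Delta G=-\frac12(2+\tau z)^{N+1}(2-z)^{2-N}z^{-1/2}(\sigma+\tau z)^{-1/2}$. Taking the logarithmic derivative,
\begin{align*}
\frac{(2\theta-1)(\Delta G)}{G}&=\Delta\cdot\Big(\frac{2(N+1)\tau z}{2+\tau z}+\frac{2(N-2)z}{2-z}-2-\frac{\tau z}{\sigma+\tau z}\Big)\\
&=2z(\sigma+\tau z)(2\nu-\ell)-(2-z)(2+\tau z)\,\ell=-\Theta .
\end{align*}
That is,
\begin{equation}\label{G ODE}
\big((2\theta-1)\Delta+\Theta\big)G=0 .
\end{equation}
Now $(2\theta-1)\ell=\ell\,(2\theta-1)+6\tau z$ and $6\tau z=2\ell-4\sigma$. Hence \eqref{G ODE} gives $((2\theta-1)\Delta+\Theta)H=2\Delta H-4\sigma\Delta G$, or
\begin{equation}\label{PH}
PH=-4\sigma\Delta G .
\end{equation}
On the other hand, by \eqref{G ODE} and \eqref{id1},
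\[
\rho(\theta)\Delta G=(6\sigma\nu\Delta-\omega\Theta)\,G=\Xi H .
\]
Therefore $(\rho(\theta)P+4\sigma\Xi)H=0$. By \eqref{b op}, \eqref{intertwine} and Proposition~\ref{Prop_res}, this yields \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_opt}]
The leading coefficient of a recurrence of type $(r,d)$ has degree at most $r$. So the conditions in (i) and (ii) are necessary, by Proposition~\ref{Prop_rigid} applied with the exact degree.

We turn to sufficiency. In case (i), relation \eqref{rec} has type $(5,3)$, and it is non-trivial because $b_3\neq0$. Multiplying \eqref{PH} by $\ell$ gives $(\ell P+4\sigma\Delta)H=0$. Hence
\[
(\ell P+4\sigma\Delta)\,L\,m=0,
\]
which is a recurrence of type $(6,2)$. For $\tau=-\frac12$ and $N>2$, the polynomial $\rho$ is a non-zero constant, so \eqref{rec} has type $(5,2)$. The cases $\tau=0,1$ are covered by Example~\ref{Ex}.

In (iii), parts (i) and (ii) force $N<2(d+4)$, which is the lower bound. For the upper bound, let $e=\lfloor N/2\rfloor-1$ and let $\pi_N$ be as in Remark~\ref{Rem_three}. Consider the linear map
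\[
(f_0,f_1,f_2)\mapsto\sum_{j=0}^22^jf_j(p)\,\pi_N(p-j)
\]
on triples of polynomials of degree at most $e$. Its domain has dimension $3e+3$, and its range has dimension at most $e+N-1<3e+3$. A non-zero element of its kernel gives $\big(\sum_jf_j(\theta)z^j\big)Lm=0$. This is a recurrence of type $(4,e+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_ODE}]
We have $\mathcal M(\xi)=\sum_{p\ge0}m_p\xi^p/p!$. Put $g_p:=\langle G\rangle_p$ and
\[
\mathcal H(\xi):=\sum_{p\ge0}h_{p+1}\frac{\xi^p}{p!},\qquad \mathcal G(\xi):=\sum_{p\ge0}g_p\frac{\xi^p}{p!}.
\]
By \eqref{h def} and Proposition~\ref{Prop_res},
\[
\mathcal H=\big[(2\xi D+1)(D-\sigma)-\nu-2\tau\xi\big]\mathcal M=(2\sigma D+3\tau)\,\mathcal G .
\]
Equation \eqref{G ODE}, read at the index $p+2$, says that $\sum_{j=0}^3\big((2p+3)\Delta_j+\Theta_j\big)g_{p+2-j}=0$. In view of \eqref{AB coeff}, this means $(\xi\mathsf A+\mathsf B)\mathcal G=0$. Applying $2\sigma D+3\tau$, we obtain
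\[
(\xi\mathsf A+\mathsf B)\mathcal H=-2\sigma\mathsf A\,\mathcal G .
\]
By \eqref{id2} we also have
\[
(\tau\omega\xi-\sigma\eta)\,\mathsf A\,\mathcal G=-(\tau\omega\mathsf B+\sigma\eta\mathsf A)\,\mathcal G=-\mathsf C\,\mathcal H .
\]
These two identities give \eqref{ODE}.

Now suppose that a non-zero operator $\sum_{k\le4}A_k(t)\partial_t^k$ with $\deg A_k\le\delta$ annihilates $M$. Since $M$ is even, the even and odd parts of the operator annihilate it separately. After multiplying by $t$ if necessary, we may assume that the operator is a combination of monomials $t^a\partial_t^b$ with $a+b$ even, $a\le\delta+1$ and $b\le4$.

On the coefficients $m_p$ of $M(t)=\sum_pm_p(st^2/2)^p/p!$, the operators $t\partial_t$, $t^2$ and $\partial_t^2$ act as $2\theta$, $\frac2s\theta z$ and $s(2\theta+1)z^{-1}$. So $t^a\partial_t^b$ acts as a polynomial in $\theta$ of degree $(a+b)/2$, times $z^{(a-b)/2}$. Multiplying on the left by $z^2$, we get a recurrence with $r\le(\delta+5)/2$ and exact degree $d=\max(a+b)/2\le(\delta+5)/2$. Its leading coefficient is a non-zero combination of the powers $z^{d+2-b}$ with $0\le b\le4$, and so has at most four non-zero roots. For $\tau\notin\{0,1\}$, Proposition~\ref{Prop_rigid} forces $N<2(r+d)\le2\delta+10$.
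\end{proof}

For the last theorem we use Mehler's formula \cite[Eq.~(18.18.28)]{NIST}. In our normalisation it reads
\begin{equation}\label{Mehler}
\mathcal K_\zeta(x,u):=\sum_{k\ge0}\frac{\zeta^k}{k!}\varphi_k(x)\varphi_k(u)=\frac{e^{-\frac a2(x^2+u^2)+bxu}}{\sqrt{1-\tau^2\zeta^2}},
\end{equation}
where
\[
a=\frac{1+\tau\zeta^2}{s(1-\tau^2\zeta^2)},\qquad b=\frac{\zeta}{1-\tau^2\zeta^2},\qquad a\mp b=\frac{1\mp\zeta}{s(1\pm\tau\zeta)} .
\]
It holds for $\tau\le0$ as well, because after removing the Gaussian weights the Taylor coefficients in $\zeta$ are polynomials in $\tau$. For small complex $\zeta$ the right-hand side has uniform Gaussian decay. By Cauchy's estimates, the series may therefore be integrated term by term in what follows.

\begin{proof}[Proof of Theorem~\ref{Thm_GF}]
The left-hand side of \eqref{GF} equals $\sum_N\zeta^N\int e^{yx^2/(2s)}R_N(x)\,dx$. By \eqref{R} and the second form of \eqref{Psi}, it splits into three parts. Write
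\[
E_1:=1-y-\zeta^2(1+\tau y),\qquad E_2:=2-y-\zeta(2+\tau y),
\]
and $\Phi(x,u):=\frac12(a-\frac ys)x^2+\frac a2u^2-bxu$. Then $\Phi(x,x)=E_2\,x^2/(2s(1+\tau\zeta))$, so
\[
J:=\frac1{\sqrt{2\pi}}\int_\R\frac{e^{-\Phi(x,x)}}{\sqrt{1-\tau^2\zeta^2}}\,dx=\sqrt{\frac{s}{(1-\tau\zeta)E_2}} .
\]

The terms $K_{N-2}(x,x)/\sqrt{2\pi}$ contribute $\zeta^2J/(1-\zeta)$.

Next, the second relation in \eqref{ladder} gives
\[
\sum_{k\ge0}\frac{\zeta^k}{k!}\varphi_{k+1}(x)\varphi_k(u)=\Big(\frac xs-\tau\partial_x\Big)\mathcal K_\zeta=\frac{x-\tau\zeta u}{1-\tau^2\zeta^2}\,\mathcal K_\zeta .
\]
The Hessian of $\Phi$ has determinant $E_1/(s^2(1-\tau^2\zeta^2))$. Inverting it, we can write $(x-\tau\zeta u)/(1-\tau^2\zeta^2)=\alpha\,\partial_x\Phi+\beta\,\partial_u\Phi$, where
\[
\alpha-\beta=\frac{s^2}{E_1}\Big((a-b)(1+\tau\zeta)-\frac{\tau\zeta y}s\Big)=\frac{s\,(1-\zeta-\tau\zeta y)}{E_1}.
\]
Integration by parts gives
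\[
\iint_{\R^2}\sgn(x-u)\,(\alpha\,\partial_x\Phi+\beta\,\partial_u\Phi)\,e^{-\Phi}\,dx\,du=2(\alpha-\beta)\int_\R e^{-\Phi(x,x)}\,dx .
\]
So the terms containing $\sgn(x-u)$ contribute $\zeta^2J\,(1-\zeta-\tau\zeta y)/E_1$. Since $E_1+(1-\zeta)(1-\zeta-\tau\zeta y)=E_2$, the first two parts add up to
\[
\frac{\zeta^2JE_2}{(1-\zeta)E_1}=\frac{\zeta^2}{(1-\zeta)E_1}\sqrt{\frac{sE_2}{1-\tau\zeta}} .
\]

Finally, $\kappa_{2j+1}^{-1}=\sqrt{2\pi s}\,(2j-1)!!$. By \eqref{phi int}, the terms $\kappa_N\varphi_{N-1}$ with $N=2j+1\ge1$ contribute
\[
\sum_{j\ge0}\zeta^{2j+1}\frac{(1+\tau y)^j}{(1-y)^{j+1/2}}=\frac{\zeta\sqrt{1-y}}{E_1}.
\]
Adding the last two displays gives \eqref{GF}.
\end{proof}

\section{Derivations of the key propositions}\label{Sec_der}

\subsection{Proof of Proposition~\ref{Prop_res}}
If $N=1$, then $m_p=1$ and $\nu=\tau$, so $h_p=0$. Also $H$ is holomorphic at $2$, so the claim holds. Let now $N\ge2$, and write
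\[
n=N-1,\qquad \varphi=\varphi_n,\qquad \psi=\varphi_{n-1},\qquad c=c_N .
\]
Both sides of the claimed identity are entire, so we may assume that $\re p$ is large.

For an even Schwartz function $f$, let
\[
[f]_p:=\frac{\sqrt\pi}{(2s)^p\,\Gamma(p+\frac12)}\int_\R|x|^{2p}f(x)\,dx .
\]
For even $f$ and odd $g$ we have
\begin{equation}\label{rules}
[x^2f]_p=s(2p+1)[f]_{p+1},\qquad [xf']_p=-(2p+1)[f]_p,\qquad [g']_p=-\frac{2p}{s}\,\frac{[xg]_{p-1}}{2p-1}.
\end{equation}
By \eqref{Psi}, $\Psi$ has the same parity as $\varphi$, and $\Psi'=\psi$. Define
\[
U_p:=c\,[\varphi\Psi]_p,\qquad S_p:=c\,[\psi^2]_p,\qquad q_p:=\frac{c\,[x\varphi\psi]_p}{2p+1},\qquad v_p:=\frac{c\,[x\psi\Psi]_p}{2p+1}.
\]

\begin{lem}\label{Lem_system}
We have $[K_{n-1}(x,x)]_p=2\sqrt{2\pi}\,q_p$, and
\begin{gather}
m_p=U_p+2q_p,\qquad 2S_{p+1}+\tau S_p=2q_p,\qquad U_{p+1}-U_p=nv_p+q_p,\label{sys1}\\
(2p+1)v_p+2p\tau\,v_{p-1}=s\,(U_p-\tau S_p).\label{sys2}
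\end{gather}
\end{lem}

\begin{proof}
By the last relation in \eqref{ladder}, the derivative of $K_{n-1}(x,x)$ telescopes to $-2\sqrt{2\pi}\,c\,\varphi\psi$. The second rule in \eqref{rules} gives the first claim, and then \eqref{R} gives $m_p=U_p+2q_p$. The first two relations in \eqref{ladder} yield
\begin{gather*}
\tau(\psi^2)'=\frac{2x}s\psi^2-2\varphi\psi,\qquad (\varphi\Psi)'=n\psi\Psi-\frac xs\varphi\Psi+\varphi\psi,\\
\tau(\psi\Psi)'=\frac xs\psi\Psi-\varphi\Psi+\tau\psi^2 .
\end{gather*}
Multiply the first two identities by $x$, and apply $c\,[\,\cdot\,]_p$ to all three. By \eqref{rules}, this gives the remaining claims.
\end{proof}

\begin{lem}\label{Lem_q}
Let $Y(z):=\big(\frac{2+\tau z}{2-z}\big)^nz^{-1/2}(\sigma+\tau z)^{-1/2}$. Then
\[
2q_p=\langle Y\rangle_p,\qquad S_p=\Big\langle\frac{zY}{2+\tau z}\Big\rangle_p .
\]
\end{lem}

\begin{proof}
Put $z=2(1-\zeta)/(1+\tau\zeta)$. By \eqref{Mehler},
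\[
\sum_{m\ge0}\zeta^mK_m(x,x)=\frac{e^{-zx^2/(2s)}}{(1-\zeta)\sqrt{1-\tau^2\zeta^2}} .
\]
Since $[e^{-zx^2/(2s)}]_p=\sqrt{2\pi s}\,z^{-p-1/2}$, Lemma~\ref{Lem_system} gives
\[
2q_p=\Res_{\zeta=0}\ \frac{\sqrt s\,z^{-p-1/2}}{(1-\zeta)\sqrt{1-\tau^2\zeta^2}}\,\frac{d\zeta}{\zeta^{n}} .
\]
We change to the variable $z$, using
\[
\zeta=\frac{2-z}{2+\tau z},\qquad 1-\zeta=\frac{sz}{2+\tau z},\qquad 1-\tau^2\zeta^2=\frac{4s(\sigma+\tau z)}{(2+\tau z)^2},\qquad d\zeta=-\frac{2s\,dz}{(2+\tau z)^2}.
\]
The result is $2q_p=\langle Y\rangle_p$.

Both $S_p$ and $\langle zY/(2+\tau z)\rangle_p$ now solve $2f_{p+1}+\tau f_p=2q_p$. Both are $2^{-p}$ times a polynomial; for $S_p$ this holds because $\psi^2$ is $e^{-x^2/s}$ times an even polynomial. Their difference $2^{-p}f(p)$ satisfies $f(p+1)+\tau f(p)=0$. As $\tau\ne-1$, the polynomial $f$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_res}]
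Since $\nu=ns+\tau$, definition \eqref{h def} can be written as
\[
h_{p+1}=(2p+1)(m_{p+1}-m_p)+2p\tau\,(m_p-m_{p-1})-ns\,m_p .
\]
By \eqref{sys1} and Lemma~\ref{Lem_q},
\[
m_{p+1}-m_p=nv_p+2q_{p+1}-q_p=nv_p+\langle F\rangle_p,\qquad F:=\frac{2-z}{2z}\,Y .
\]
Substitute this and use \eqref{sys2}. The terms involving $v$ and $U$ cancel, leaving
\begin{align*}
h_{p+1}&=(2p+1)\langle F\rangle_p+2p\tau\langle F\rangle_{p-1}-ns\,(\tau S_p+2q_p)\\
&=\Big\langle 2(1+\tau z)\,\theta F+(1+2\tau z)F-\frac{2ns(1+\tau z)}{2+\tau z}\,Y\Big\rangle_p .
\end{align*}
We have
\[
\frac{\theta F}{F}=\frac{2nsz}{(2-z)(2+\tau z)}-\frac2{2-z}-\frac{\sigma+2\tau z}{2(\sigma+\tau z)} .
\]
The contribution of the first summand cancels the multiple of $Y$ in the previous display. Since $(1+2\tau z)(\sigma+\tau z)-(1+\tau z)(\sigma+2\tau z)=-\tau^2z$, what remains is
\[
h_{p+1}=-\Big\langle\Big(\frac{4(1+\tau z)}{2-z}+\frac{\tau^2z}{\sigma+\tau z}\Big)F\Big\rangle_p .
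\]
Finally, $4(1+\tau z)(\sigma+\tau z)+\tau^2z(2-z)=(2+\tau z)\,\ell$. Hence
\[
h_{p+1}=-\Big\langle\frac{(2+\tau z)\,\ell\,Y}{2z(\sigma+\tau z)}\Big\rangle_p=\langle H/z\rangle_p=\langle H\rangle_{p+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_rigid}}
We begin with the count of zeros.

\begin{lem}\label{Lem_zero}
Let $F=z^{e_0}\prod_{i=1}^kl_i(z)^{e_i}$, where the $e_i$ are real and the $l_i$ are non-zero polynomials of degree at most one. Let $z_*\ne0$ be a simple zero of $\Pi:=l_1\cdots l_k$, at which $F$ has exponent $-e$. Let $T\in\C[z][\theta]$ have degree at most $r$ in $z$ and at most $d$ in $\theta$. If $e>r+(k-1)d$ and $TF$ stays bounded as $z\to z_*$ along a ray, then $TF=0$.
\end{lem}

\begin{proof}
Both $\Pi\cdot(\theta F)/F$ and $z\Pi'$ are polynomials of degree at most $k$. By induction, $\theta^jF=f_jF/\Pi^j$ with a polynomial $f_j$ of degree at most $kj$. Hence $TF=fF/\Pi^d$ with $\deg f\le r+kd$. Boundedness forces $f$ to vanish at $z_*$ to order at least $d+e>r+kd$. So $f=0$.
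\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_rigid}]
Since $m_p>0$ for $p\ge0$, we have $r\ge1$. By \eqref{L},
\begin{equation}\label{Omega}
L=2z(1-z)(1+\tau z)\Big(\frac d{dz}-\frac{\Omega'}{\Omega}\Big),\qquad \Omega(z):=\frac{z^{1/2}\,(1+\tau z)^{(N-2)/2}}{(1-z)^{(N+1)/2}} .
\end{equation}

\smallskip
\noindent\emph{Step 1: $T\Omega=0$.}
By Lemma~\ref{Lem_R}, $R_N(x)\sim\kappa_N|x|^{N-1}e^{-x^2/(2s)}$ as $|x|\to\infty$. So, for large integers $p$, the moment $m_p$ is bounded below by a positive constant and above by a power of $p$. Thus $\mu(z):=\sum_{p\ge0}m_pz^p$ converges for $|z|<1$ and is unbounded as $z\uparrow1$.

By Proposition~\ref{Prop_res}, the function $L\mu=-m_0+\sum_{p\ge1}h_pz^p$ is holomorphic for $|z|<2$. For $z<1$ close to $1$, put
\[
\mu_0(z):=\Omega(z)\int_1^z\frac{(L\mu)(x)}{2x(1-x)(1+\tau x)\,\Omega(x)}\,dx .
\]
The integrand is $(1-x)^{(N-1)/2}$ times a function holomorphic at $1$, so $\mu_0$ extends holomorphically to $z=1$. By \eqref{Omega}, $L\mu_0=L\mu$. Hence $\mu=\mu_0+\gamma\,\Omega$ for a constant $\gamma$, and $\gamma\ne0$ because $\mu$ is unbounded.

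By \eqref{type}, $T\mu$ is a polynomial. Therefore $T\Omega$ is bounded as $z\uparrow1$. Lemma~\ref{Lem_zero} applies with $k=2$ and $e=(N+1)/2>r+d$, and gives $T\Omega=0$. In particular $d\ge1$.

\smallskip
\noindent\emph{Step 2: $T=\widetilde TL$ with $\widetilde T\in\C[z][\theta]$.}
Divide $T$ on the right by $L$, as polynomials in $\theta$. The remainder is a rational function, and it vanishes because $T\Omega=L\Omega=0$. So $T=\widetilde TL$, where $\widetilde T$ has degree $d-1$ in $\theta$. Its coefficients are rational, with poles at most at the zeros of $(1-z)(1+\tau z)$.

Let $z_*$ be such a zero, and let $e_*$ be the exponent of $\Omega$ there. Either $e_*<0$, or $e_*=(N-2)/2\ge r+d-1\ge d$. By \eqref{Omega},
\[
L(z-z_*)^j=c_*\,(j-e_*)(z-z_*)^j+O\big((z-z_*)^{j+1}\big),\qquad c_*\ne0 .
\]
Hence $L$ acts bijectively on holomorphic germs at $z_*$ modulo $(z-z_*)^d$.

Suppose that the coefficients of $\widetilde T$ have a pole at $z_*$, of maximal order $k\ge1$. Then $f\mapsto\big((z-z_*)^k\,\widetilde Tf\big)(z_*)$ is a non-zero linear functional on germs modulo $(z-z_*)^d$. It vanishes on the range of $L$, because $T$ has polynomial coefficients. This contradicts bijectivity. So the coefficients of $\widetilde T$ are polynomials.

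\smallskip
\noindent\emph{Step 3: $\widetilde TH=0$.}
By \eqref{intertwine} and Proposition~\ref{Prop_res}, $\langle\widetilde TH\rangle_p=(Tm)_p=0$ for all large integers $p$. So $\widetilde TH=(\widetilde T\ell)\,G$ is holomorphic at $z=2$. For every $\tau$, the degree of $\ell$ is one less than the degree of $L$ in $z$. Hence $\widetilde T\ell$ has degree at most $r-1$ in $z$. We apply Lemma~\ref{Lem_zero} to this operator and to $G$, with $\Pi=\Delta$, $k=3$, $z_*=2$ and
\[
e=N-1>(r-1)+2(d-1).
\]
It gives $\widetilde TH=0$. Since $\widetilde T\ne0$, this forces $d\ge2$, and so $N\ge6$.

\smallskip
\noindent\emph{Step 4: the singular points.}
Let $\chi$ be the leading coefficient of $\widetilde T$. That of $T$ is then $2(1-z)(1+\tau z)\chi$. A point $z_*\neq0$ with $\chi(z_*)\ne0$ is an ordinary point of the equation $\widetilde Tf=0$, which has order $d-1$. At such a point every non-zero solution is holomorphic and vanishes to order at most $d-2$. Every branch of $H$ is a solution, and
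\begin{itemize}
\item $H$ has a pole at $z=2$, of order at least $N-2$;
\item if $\tau\ne0$, then $H$ vanishes at $z=-2/\tau$ to order $N>d-2$;
\item if $\tau\ne0,1$, then $H$ has exponent $-\frac32$ at $z=-\sigma/\tau$.
\end{itemize}
These points are non-zero, and they are distinct because $\tau\ne-1$. All of them are therefore roots of $\chi$. Together with the roots of $(1-z)(1+\tau z)$, this gives the bounds $2$, $4$ and $5$.

Finally, let $d=2$ and $\tau\notin\{-\frac12,0,1\}$. The root $z_0=-2\sigma/(3\tau)$ of $\ell$ is non-zero. It differs from the three points above, since $\Delta(z_0)=4\sigma\omega/(27\tau)\ne0$. As $H$ vanishes at $z_0$ to order $1>d-2$, it is a fourth root of $\chi$.
\end{proof}

\appendix

\section{The $1$-point function in all dimensions}\label{App}

We prove Lemma~\ref{Lem_R}. The use of the sign of the characteristic polynomial together with a Householder reduction follows Tribe and Zaboronski \cite{TZ14}. Write $Q_N(x)=\det(x-X_N)$ and $Q_0=1$. We rely on two published results.

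The first is the Jacobian computed in \cite[Section 3]{EKS94}. A real matrix with a marked real eigenvalue $\lambda$ can be written as
\[
X=O\begin{pmatrix}\lambda&v^T\\0&X'\end{pmatrix}O^T .
\]
Here $O$ is the Householder reflection determined by the unit eigenvector, which ranges over a hemisphere of $S^{N-1}$. The Jacobian of this change of variables is $|\det(\lambda-X')|$.

Let $|\tau|<1$. The density of $X_N$ is invariant under orthogonal conjugation. By \eqref{cov}, the entry $X_{11}$, the pairs $(X_{1j},X_{j1})$ and the lower right block are independent. Integrating over $v$ leaves the density of $(X_{j1})_{j\ge2}$ at the origin, which is $(2\pi)^{-(N-1)/2}$. The hemisphere has area $\pi^{N/2}/\Gamma(N/2)$, and $X_{11}$ has density $\varphi_0/\sqrt{2\pi s}$. Consequently
\begin{equation}\label{Palm}
\E\sum_{j=1}^{\mathcal N}f\Big(\lambda_j,\frac{Q_N(\cdot)}{\cdot-\lambda_j}\Big)=\kappa_N\int_\R\varphi_0(u)\,\E\big[\,|Q_{N-1}(u)|\,f(u,Q_{N-1})\big]\,du,
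\end{equation}
whenever the right-hand side converges absolutely. In particular,
\begin{equation}\label{KR}
R_N(x)=\kappa_N\,\varphi_0(x)\,\E|Q_{N-1}(x)| .
\end{equation}

The second result is the formula of Akemann, Phillips and Sommers \cite[Section 3]{APS09}:
\begin{equation}\label{APS}
\E[Q_m(x)Q_m(u)]=m!\sum_{l=0}^m\sum_{k=0}^l\tau^{l-k}\,\frac{C_k(x)C_k(u)}{k!}.
\end{equation}
It is stated there for $\tau\in[0,1]$. By Wick's formula both sides are polynomials in $\tau$, so it holds on $(-1,1]$.

We also have $\E Q_m=C_m$. Indeed, only involutions contribute to the expected determinant, with weight $x$ for each fixed point and $-\tau$ for each transposition.

\begin{lem}\label{Lem_CD}
Let $F_m(x,u):=\varphi_0(x)\varphi_0(u)\,\E[Q_m(x)Q_m(u)]/m!$. Then
\[
(x-u)F_m(x,u)=s\,\partial_uK_m(x,u)+\frac{\varphi_{m+1}(x)\varphi_m(u)}{m!}.
\]
\end{lem}

\begin{proof}
We have $x\varphi_k=\varphi_{k+1}+k\tau\varphi_{k-1}$ and, by \eqref{ladder}, $(u+\sigma s\,\partial_u)\varphi_k=\tau\varphi_{k+1}+k\varphi_{k-1}$. A telescoping sum then gives the Christoffel--Darboux type identity (cf.\ \cite{LR16})
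\[
(x-u)K_m=\sigma s\,\partial_uK_m+\frac{\varphi_{m+1}(x)\varphi_m(u)-\tau\varphi_m(x)\varphi_{m+1}(u)}{m!}.
\]
The lemma is immediate for $m=0$. For $m\ge1$, formula \eqref{APS} says that $F_m=K_m+\tau F_{m-1}$. By induction,
\begin{multline*}
(x-u)F_m-\frac{\varphi_{m+1}(x)\varphi_m(u)}{m!}\\
=\sigma s\,\partial_uK_m+\tau\Big(s\,\partial_uK_{m-1}+\frac{\varphi_m(x)}{m!}\big(m\varphi_{m-1}(u)-\varphi_{m+1}(u)\big)\Big).
\end{multline*}
By \eqref{ladder} the last bracket equals $s\,\partial_uK_m$, and $\sigma+\tau=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem_R}]
The case $N=1$ is clear. Let $n=N-1\ge1$ and $|\tau|<1$. Almost surely the roots of $Q_n$ are simple, and then
\[
|Q_n(x)|=Q_n(x)-2\sum_{\lambda>x}Q_n(x)\sgn Q_n'(\lambda),
\]
where the sum runs over the real roots. Apply \eqref{Palm} in dimension $n$, with $f(\lambda,Q)=\mathbf 1_{\{\lambda>x\}}(x-\lambda)Q(x)\sgn Q(\lambda)$. Together with \eqref{KR}, this gives
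\[
R_N(x)=\kappa_N\varphi_n(x)-2\kappa_N\kappa_n\,(n-1)!\int_x^\infty(x-u)F_{n-1}(x,u)\,du .
\]
The duplication formula for the gamma function shows that $2\kappa_N\kappa_n(n-1)!=1/(\sqrt{2\pi}\,s)$. Lemma~\ref{Lem_CD} now yields \eqref{R}, with the first form of $\Psi$ in \eqref{Psi}. The second form follows because $\frac12\int_\R\varphi_{N-2}$ is zero for odd $N$ and, by \eqref{phi int}, equals $\kappa_N/c_N$ for even $N$.

It remains to treat $\tau=1$. Realise $X_N$ as $\frac{\sqrt s}2(Z+Z^T)+\frac{\sqrt\sigma}2(Z-Z^T)$, where $Z$ has independent standard Gaussian entries. At $\tau=1$ the spectrum is almost surely real and simple. It therefore stays real for $\tau$ near $1$ and depends continuously on $\tau$. By bounded convergence, $\E\sum_jf(\lambda_j)$ is continuous at $\tau=1$ for every continuous $f$ of compact support. The right-hand side of \eqref{R} is also continuous in $\tau$, locally uniformly in $x$. So the formula holds at $\tau=1$.
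\end{proof}

\end{document}
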